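# Exact bounds on Simonyi's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two families $\mathcal A,\mathcal B$ of subsets of an $n$-element set form a recovering pair if, for $A\in\mathcal A$ and $B\in\mathcal B$, the set $A\setminus B$ determines $A$ and the set $B\setminus A$ determines $B$. Simonyi conjectured that then $|\mathcal A||\mathcal B|\le 2^n$. The known general bounds are exponentially larger. We obtain the exact bound, and all extremal pairs, in two regimes. First, the conjecture holds if every element lies in at most a $c/\log^7 n$ fraction of one of the two families, where the family may depend on the element. Second, its weighted form $\sum_A x^{|A|}\sum_B x^{|B|}\le(1+x)^n$ holds for every recovering pair when $0<x\le10^{-5}$. This determines the growth rate of uniform recovering pairs whose sets have small linear size. We also show that the weighted form fails for every $x>1$.

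## 1 Introduction

This paper concerns the following problem, also known as the sandglass conjecture.

**Conjecture 1** (Simonyi [1]). *Let $\mathcal A$ and $\mathcal B$ be families of subsets of $[n]$ such that for all $A,A'\in\mathcal A$ and $B,B'\in\mathcal B$,*
$$A\setminus B=A'\setminus B'\Rightarrow A=A',\qquad B\setminus A=B'\setminus A'\Rightarrow B=B'.$$
*Then $|\mathcal A||\mathcal B|\le2^n$.*

Such a pair is called *recovering*, and $|\mathcal A||\mathcal B|$ is its *size*. The bound is attained by the *sandglasses* $(2^S,2^{[n]\setminus S})$. A pair is *cancellative* if the first implication is required only for $B=B'$ and the second only for $A=A'$.

Holzman and Körner [6] proved the bound $2.3264^n$. The base was lowered to $2.284$ by Soltész [12], to $2.2682$ by Janzer [7], to $2.2663$ by Nair and Yazdanpanah [10], and to $2.2543$ by Mond, Souza and Versteegen [9]. Fang and Huang [5] proved $2.25^n$ for cancellative pairs, matching a construction of Tolhuizen [13]. Costa [2] then reached $2.23949^n$ for recovering pairs.

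We look for exact bounds instead. Our first theorem proves the conjecture in a neighbourhood of all the sandglasses. For nonempty families, let $a_i$ and $b_i$ be the proportions of the sets in $\mathcal A$ and in $\mathcal B$ that contain $i$, and put
$$\varepsilon=\max_i\min\{a_i,b_i\},\qquad w=\sum_i\min\{a_i,b_i\}.$$

**Theorem 1.** *If a recovering pair satisfies*
$$\varepsilon\le10^{-12}\Big(\ln\frac{en}{\max\{w,1/2\}}\Big)^{-7},$$
*then $|\mathcal A||\mathcal B|\le2^n$, with equality only for sandglasses.*

The hypothesis holds whenever $\varepsilon\le10^{-12}\ln^{-7}(2en)$. If the numbers $\min\{a_i,b_i\}$ are all equal, it holds as soon as $\varepsilon$ is below an absolute constant. It covers pairs of size at least $2^n/8$ in which every $A$ meets every $B$, as Section 2 shows.

Our second theorem applies to all recovering pairs, but gives more weight to small sets.

**Theorem 2.** *If $0<x\le10^{-5}$, then every recovering pair satisfies*
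$$\sum_{A\in\mathcal A}x^{|A|}\sum_{B\in\mathcal B}x^{|B|}\le(1+x)^n,\tag{1}$$
*with equality only for sandglasses.*

Sali and Simonyi [11] treated uniform pairs in which the size of the sets is fixed and $n$ tends to infinity. Theorem 2 reaches sets of linear size.

**Corollary 1.** *Let $1\le k\le n/(10^5+1)$ and $0\le j\le k$. The largest size of a recovering pair in which all $|A|=j$ and all $|B|=k-j$ lies between $\binom nk/(k+1)$ and $\sqrt{8k}\binom nk$.*

Conjecture 1 is the case $x=1$ of (1), and this is the last value for which (1) can be true.

**Theorem 3.** *There is a number $x^*\in[10^{-5},1]$ such that, for $x>0$, inequality (1) holds for all recovering pairs if and only if $x\le x^*$. Conjecture 1 is equivalent to $x^*=1$.*

We do not settle Conjecture 1, and we do not lower the base in the bound for arbitrary pairs.

Section 2 fixes notation and gives the construction behind $x^*\le1$. Section 3 proves Theorem 1. Section 4, which is independent of Section 3, proves the remaining results.

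## 2 Preliminaries and a nearly extremal construction

Logarithms are natural, $H$ is entropy, $I$ is mutual information, and $h(t)=-t\ln t-(1-t)\ln(1-t)$. See [3] for their basic properties. For a set $X$, we write $X_i$ for the indicator of $i\in X$, and we put $X_J=X\cap J$ and $X_{<i}=X\cap[i-1]$. The *deficiency* of a random subset $X$ of a fixed set $J$ is
$$\operatorname{def}(X)=|J|\ln2-H(X).$$
We define $\operatorname{def}(X\mid Z)$ likewise from $H(X\mid Z)$, so that $0\le\operatorname{def}(X)\le\operatorname{def}(X\mid Z)$.

Subadditivity, concavity and $h(t)\le t\ln(e/t)$ give, for a random $X\subseteq[n]$,
$$H(X)\le m\ln(en/m)\quad\text{if }\mathbb E|X|\le m\le n.\tag{2}$$
We also use Pinsker's inequality in the form
$$\ln2-h(t)\ge2(t-\tfrac12)^2.\tag{3}$$

Neither of the usual weakenings of the recovering property implies (1), for any $x>0$. In the pair $\mathcal A=\{\emptyset,\{1\},\{2\}\}$, $\mathcal B=\{\emptyset,\{1,2\}\}$, the set $B\setminus A$ determines $B$, but $(1+2x)(1+x^2)>(1+x)^2$. For each $j$, Tolhuizen's construction [13] gives a family of at least $2^{-j-2}\binom nj$ sets of size $j$ that forms a cancellative pair with itself. For the best $j$, the left side of (1) is then at least $(1+x/2)^{2n}/(4n+4)^2$.

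The next construction uses a checksum, as Tolhuizen's does.

**Definition 1.** Split a set of $n=km$ elements into $m$ blocks of size $k\ge2$, and identify the subsets of each block with $\mathbb F_2^k$. Let $\mathcal B$ be the family of blocks. For $v\in\mathbb F_2^k$, let $\mathcal A_v$ consist of the sets that meet every block in a nonempty proper subset, and for which these $m$ subsets sum to $v$.

**Claim 1.** *The pair $(\mathcal A_v,\mathcal B)$ is recovering.*

*Proof.* The set $B\setminus A$ is a nonempty subset of the block $B$, so it determines $B$. The set $A\setminus B$ misses exactly one block, namely $B$, and agrees with $A$ elsewhere. The missing part of $A$ can be computed from $v$. ∎

Aharoni asked whether $\sum_{A,B}2^{|A\cap B|}\le2^n$ for recovering pairs, and Soltész [12] found a counterexample. In fact no base greater than one works in this sum.

**Corollary 2.** *For every $x>1$ some recovering pair violates (1). For every $\mu>1$ some recovering pair has $\sum_{A,B}\mu^{|A\cap B|}>2^n$.*

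*Proof.* Let $x\ge1$ and let $k$ be large. Put $\theta=(1+x^k)/(1+x)^k$ and $m=\lfloor1/(2\theta)\rfloor$. Then $m\ge1/(4\theta)$ and $(1-\theta)^m\ge1/2$. Averaged over $v$, the left side of (1) is
$$2^{-k}(1+x)^n(1-\theta)^m\,mx^k\ \ge\ \frac1{16}\Big(\frac{1+x}2\Big)^k(1+x)^n.$$
This proves the first statement. For the second, take $m=2^{k-2}$. The average of the sum over $v$ is
$$2^{-k}m(2^k-2)^{m-1}\big((1+\mu)^k-1-\mu^k\big)\ \ge\ \frac{2^n}8\cdot\frac{(1+\mu)^k-1-\mu^k}{2^k},$$
and the last fraction tends to infinity with $k$. ∎

For $m=2^{k-2}$ the same averaging gives a pair of size at least $2^n/8$. It has $\varepsilon\le2^{2-k}$ and $\ln n=O(k)$, so it satisfies the hypothesis of Theorem 1 for large $k$.

## 3 The exact bound near the sandglasses

### 3.1 The ideas and a coupling

Let $S=\{i:a_i\ge b_i\}$ and $T=[n]\setminus S$. Under the hypothesis of Theorem 1, a typical $B$ is sparse in $S$ and a typical $A$ is sparse in $T$.

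Suppose that the size is at least $2^n$. We first show that $A\setminus B$ is very nearly uniformly distributed on $S$. Its complement in $S$ is then nearly uniform too, so it can almost be covered by another difference $A'\setminus B'$. This complement contains $B\cap S$. Hence $A'$ erases almost all of $B\cap S$, and what remains of $B$ carries too little information.

The covering step uses the coupling method of Marton [8]. We prove the form that we need.

**Lemma 1.** *Let $X$ and $X'$ be random subsets of $J$ with prescribed distributions, and let $c_i\ge0$ be random variables defined together with $X$. One can generate $X'$ from $X$ and fresh randomness so that $Z=J\setminus(X\cup X')$ satisfies*
$$\mathbb E\sum_{i\in Z}c_i\le2\Big(\big(\operatorname{def}(X)+\operatorname{def}(X')\big)\sum_{i\in J}\mathbb Ec_i^2\Big)^{1/2}.$$

*Proof.* We generate $X'$ one element at a time. Let $p=\mathbb P(i\in X\mid X_{<i})$ and $p'=\mathbb P(i\in X'\mid X'_{<i})$, computed from the prescribed distributions. Two bits with means $p$ and $p'$ can be coupled so that both vanish with probability $(1-p-p')_+$. Draw $X_i'$ from its conditional law given $X_i$ in this coupling.

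Given $X_{<i}$, the set $X'_{<i}$ is independent of $X_i$. So $X'_i$ has conditional mean $p'$, and $X'$ has the right distribution. Given everything drawn before $X_i'$, the probability of $i\in Z$ is $\xi_i=(1-p-p')_+/(1-p)$ if $i\notin X$, and $\xi_i=0$ otherwise. Therefore
$$\mathbb E(\xi_i^2\mid X_{<i},X'_{<i})=\frac{(1-p-p')_+^2}{1-p}\le8\big((p-\tfrac12)^2+(p'-\tfrac12)^2\big),$$
where the fraction is read as zero if $p=1$. The inequality is clear for $p\le3/4$. For $p>3/4$ the fraction is at most $1-p<4(p-\frac12)^2$.

By (3) and the chain rule, $\sum_i\mathbb E\xi_i^2\le4(\operatorname{def}(X)+\operatorname{def}(X'))$. Now apply Cauchy–Schwarz to $\sum_i\mathbb E c_i\xi_i$. ∎

### 3.2 Proof of Theorem 1

**Claim 2.** *The conclusion of Theorem 1 holds if $w<1/2$.*

*Proof.* If $w=0$, then $\mathcal A\subseteq2^S$ and $\mathcal B\subseteq2^T$, and we are done. Otherwise we may assume by symmetry that some $B\in\mathcal B$ meets $S$. The members of $\mathcal A$ differ outside this $B$, so at most $2^{|S|-1}$ of them lie inside $S$. Thus at most $2^{n-1}$ pairs $(A,B)$ have $A\subseteq S$ and $B\subseteq T$. By the union bound, these make up a proportion at least $1-w>1/2$ of all pairs. The size is therefore less than $2^n$. ∎

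From now on suppose that $w\ge1/2$ and, for a contradiction, that $|\mathcal A||\mathcal B|\ge2^n$. Let $A$ and $B$ be independent and uniform on $\mathcal A$ and $\mathcal B$. Put
$$C=A\setminus B,\quad D=B\setminus A,\quad a=\mathbb E|A_T|,\quad b=\mathbb E|B_S|,\quad \ell=\ln\frac{en}w,\quad\tau=\frac{10^{-6}w}{\ell^2}.$$
Then $a+b=w\le\varepsilon n$, so $\ell\ge\ln(e/\varepsilon)\ge1$. The hypothesis of the theorem says that $w\sqrt{\varepsilon\ell^3}\le\tau$. Applying (2) to $A_T\cup B_S$ gives $H(A_T)+H(B_S)\le w\ell$. Since $H(A)+H(B)\ge n\ln2$, it follows that
$$\operatorname{def}(A_S\mid A_T)+\operatorname{def}(B_T\mid B_S)\le w\ell.\tag{4}$$

The differences $C$ and $D$ are much closer to uniform than this. In the proof, two interference terms cancel, as they do in the converse of El Gamal and Costa for deterministic interference channels [4].

**Lemma 2.** $\operatorname{def}(C_S\mid C_T)+\operatorname{def}(D_T\mid D_S)\le8\tau$.

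*Proof.* For a fixed $J\subseteq T$ let $F(J)=H(A_J)$. We first compare $F$ on $B_T$ and on its complement in $T$.

The function $t\ln^2(e/t)$ increases on $(0,1/e]$, so $h(a_i)^2\le a_i\varepsilon\ell^2$ for $i\in T$. Apply Lemma 1 to two copies $X,X'$ of $B_T$, with $c_i=h(a_i)$. Since $T\setminus X\subseteq X'\cup Z$, we have $F(T\setminus X)\le F(X')+\sum_{i\in Z}h(a_i)$. Using (4), we obtain
$$\mathbb EF(T\setminus B)\le\mathbb EF(B_T)+2\sqrt{2w\ell\cdot w\varepsilon\ell^2}\le\mathbb EF(B_T)+3\tau.\tag{5}$$

Next we use Shearer's argument. For $i\in S$ let $d_i=\ln2-H(A_i\mid A_{S\cap[i-1]},A_T)$. These numbers are nonnegative, and by (4) their sum is at most $w\ell$. For each fixed $J\subseteq S$, the chain rule gives $H(A_J\mid A_T)\ge\sum_{i\in J}(\ln2-d_i)$. Averaging over $J=B_S$, we get
$$H(A\cap B\mid B)\ge\mathbb EF(B_T)+b\ln2-\varepsilon w\ell\ge\mathbb EF(B_T)+b\ln2-\tau.\tag{6}$$

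By independence, $I(A;C_T)\le I(A;C_T\mid B)=\mathbb EF(T\setminus B)$. Also $H(C_T\mid A)\le a\ln2$, because $C_T\subseteq A_T$. Together with (5) and (6), this yields
$$H(C_T)\le H(A\cap B\mid B)+(a-b)\ln2+4\tau.$$
Since $C$ determines $A$, we have $H(A)=H(C)-H(A\cap B\mid A)$, an identity also used in [2]. Hence
$$H(A)\le|S|\ln2-\operatorname{def}(C_S\mid C_T)+H(A\cap B\mid B)-H(A\cap B\mid A)+(a-b)\ln2+4\tau.$$
Add the symmetric inequality for $H(B)$ and use $H(A)+H(B)\ge n\ln2$. ∎

*Proof of Theorem 1.* We construct a copy $(A',B')$ of $(A,B)$, with $C'=A'\setminus B'$, in three steps.

1. Draw $C'_T$ independently of $(A,B)$.
2. Given its value, generate $C'_S$ from its conditional distribution by Lemma 1, with $X=C_S$ and $c_i=B_i$.
3. Draw $(A',B')$ from its conditional distribution given $C'$.

The set $B$ is disjoint from $C$, and $C'\subseteq A'$. Therefore $B_S\setminus A'\subseteq B\cap Z$. By Lemmas 1 and 2, and Jensen's inequality over the values of $C'_T$,
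$$\mathbb E|B_S\setminus A'|\le2\sqrt{16\tau w}=0.008\,w/\ell.$$
So (2) gives
$$H(B_S\setminus A')\le\frac{0.008w}\ell\,(\ell+\ln\ell+\ln125)\le0.06w.$$

The set $B\setminus A'$ determines $B$. Moreover, $B$ is independent of $C'_T$, and $B_T\setminus A'\subseteq T\setminus C'_T$. It follows that
$$H(B)=H(B\mid C_T')\le0.06w+\big(|T|-\mathbb E|C_T|\big)\ln2.$$
By (3) and (4), $\sum_{i\in T}(b_i-\frac12)^2\le w\ell/2$. Cauchy–Schwarz now gives
$$\mathbb E|C_T|=\sum_{i\in T}a_i(1-b_i)\ge\frac a2-\sqrt{\varepsilon w\cdot w\ell/2}\ge\frac a2-\tau.$$
Adding the symmetric bound on $H(A)$, we find
$$H(A)+H(B)\le n\ln2+0.12w-\Big(\frac w2-2\tau\Big)\ln2<n\ln2.$$
This is a contradiction. ∎

## 4 The exact weighted bound

We first prove an inequality for a special system of weights, and then change the weights one element at a time. Fix
$$\sigma=10^{-3},\qquad\lambda=4\cdot10^{-5},\qquad c=0.3\lambda.$$
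In this section $[n]=S\cup T$ is an arbitrary partition, numbered so that $S$ comes first. Each element carries numbers $\alpha_i,\beta_i\ge0$ with $\alpha_i+\beta_i=\sigma$, where $\alpha_i\ge\beta_i$ on $S$ and $\alpha_i\le\beta_i$ on $T$. The random sets $A\in\mathcal A$ and $B\in\mathcal B$ have arbitrary prescribed distributions.

### 4.1 Three entropy bounds

Fang and Huang [5] couple $A$ and $B$ so that they are conditionally independent given a common random superset. We borrow this idea. They obtain the superset by matrix scaling, whereas we build it element by element.

Suppose that we have defined the laws of $(A,U_{<i})$ and of $(B,U_{<i})$, and that $U_{<i}$ has the same distribution in both. Given its value, put
$$p=\mathbb P(i\in A\mid U_{<i}),\qquad q=\mathbb P(i\in B\mid U_{<i}),\qquad u=\min\{1,p+q\}.$$
In the first law, put $i$ into $U$ if $i\in A$, and otherwise put it in with probability $(u-p)/(1-p)$. In the second law, do the same with $B$ and $q$. In both, $i\in U$ has conditional probability $u$, so the construction can continue.

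At the end, join the two laws by making $A$ and $B$ conditionally independent given $U$. Then $A\cup B\subseteq U$. Again write $C=A\setminus B$ and $D=B\setminus A$, and put
$$z=\mathbb P(i\in A\cap B\mid U_{<i}).$$
The following quantities are computed conditionally on the value of $U_{<i}$, and are functions of that value:
$$P_i=I(A_i;U_i)+H(C_i\mid B_i,U_i),\qquad Q_i=I(B_i;U_i)+H(D_i\mid A_i,U_i),$$
$$R_i=\begin{cases}I(B_i;U_i)+H(D_i\mid U_i),&i\in S,\\ -(q-z)\ln\beta_i-(1-q+z)\ln(1-\beta_i),&i\in T.\end{cases}$$

**Lemma 3.** *We have $H(A)\le\sum_i\mathbb EP_i$, $\ H(B)\le\sum_i\mathbb EQ_i$ and $H(B)\le\sum_i\mathbb ER_i$.*

*Proof.* Given $U_{<i}$, the bit $U_i$ depends on $A$ only through $A_i$. So $I(A;U)=\sum_iI(A_i;U_i\mid U_{<i})$. Conditional independence and cancellativity give, as in [6] and [5],
$$H(A\mid U)=H(A\mid B,U)=H(C\mid B,U)\le\sum_iH(C_i\mid B_i,U_i,U_{<i}).$$
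Adding these proves the first bound. The second is symmetric.

The third bound uses the recovering property. Since $D$ alone determines $B$,
$$H(B)\le I(B;U_S)+H(D\mid U_S)\le\sum_{i\in S}\mathbb ER_i+\sum_{i\in T}H(D_i).$$
For $i\in T$, the bit $D_i$ has mean $\mathbb E(q-z)$, so Gibbs' inequality gives $H(D_i)\le\mathbb ER_i$. ∎

### 4.2 Quantifying the gain

Compared with the second bound, the third loses a little on $S$. It gains on $T$ when $A$ and $B$ overlap there. If they overlap too little, the first two bounds have room to spare. To make this precise, define the affine function
$$\Lambda_i(p,q)=-(1-p)\ln(1-\alpha_i)-(1-q)\ln(1-\beta_i)-(p+q)\ln\sigma.$$

**Lemma 4.** *For every $i$ and every value of $U_{<i}$,*
$$P_i+(1-\lambda)Q_i+\lambda R_i\le\Lambda_i(p,q)+\begin{cases}0.7\lambda q,&i\in S,\\-1.3\lambda p,&i\in T.\end{cases}$$

*Proof.* We drop the index $i$ from $P,Q,R,\Lambda,\alpha,\beta$. If $p+q>1$, then $U_i=1$. In this case $P,Q\le\ln2$ and $R\le\ln(2/\sigma)<8$, so the left side is below $2$. Since $\Lambda\ge\ln(1/\sigma)>6$, the inequality holds.

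Assume now that $u=p+q$. On the event $U_i=1$, the patterns $11,10,01,00$ of $(A_i,B_i)$ have masses $z,\ p-z,\ q-z,\ z$. Terms with a zero factor in front are read as zero below. With $\delta=uh(p/u)$ we have
$$P=h(p)-\delta+ph(z/p),\qquad Q=h(q)-\delta+qh(z/q).$$
Put
$$\Psi=h(p)+h(q)-\delta,\qquad\Delta=\Lambda-\Psi,\qquad G=\delta-ph(z/p)-qh(z/q).$$
Then
$$P+Q=\Psi-G=\Lambda-\Delta-G.\tag{7}$$

Let $d(s,t)=s\ln(s/t)-s+t$. Taylor's theorem gives $d(s,t)\ge(s-t)^2/(2\max\{s,t\})$. Since $\Psi=-(1-p)\ln(1-p)-(1-q)\ln(1-q)-u\ln u$, we have
$$\begin{aligned}\Delta&=d(1-p,1-\alpha)+d(1-q,1-\beta)+d(u,\sigma)\\&\ge\tfrac12(p-\alpha)^2+\tfrac12(q-\beta)^2+d(u,\sigma).\end{aligned}\tag{8}$$
Let $\omega=pq/u$, with $\omega=0$ if $u=0$. If $pq=0$, then $z=\omega=G=0$. Otherwise, expanding the logarithms gives
$$G=2d(z,\omega)+d(p-z,p-\omega)+d(q-z,q-\omega)\ge0.$$
If $z<\omega$, then $G\ge(\omega-z)^2/\omega$, and hence $\omega-z\le\sqrt{\omega G}\le0.1\omega+2.5G$. So in every case
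$$z\ge0.9\omega-2.5G.\tag{9}$$

*Case 1: $i\in S$.* The chain rule gives
$$\begin{aligned}H(D_i\mid U_i)&=H(B_i\mid U_i)+H(D_i\mid B_i,U_i)-H(B_i\mid D_i,U_i)\\&=\delta+qh(z/q)-(p+z)h\Big(\frac z{p+z}\Big).\end{aligned}$$
The function $t\mapsto th(z/t)$ is nondecreasing, so the subtracted term is at least $ph(z/p)$. Thus $P+R\le\Psi+q\ln2\le\Lambda+0.7q$. Combining this with (7) proves the claim.

*Case 2: $i\in T$.* We first show that
$$p\le3\omega+8\Delta/\sigma.\tag{10}$$
If $p\le q$, then $\omega\ge p/2$. If $u<\sigma/2$, then $\Delta\ge\sigma/8$ by (8). In both cases (10) follows. Otherwise, $\alpha\le\beta$ gives $0<p-q\le(p-\alpha)-(q-\beta)$, so $(p-q)^2\le4\Delta$ by (8). Then
$$p-3\omega=\frac{p^2-2pq}u\le\frac{(p-q)^2}u\le\frac{8\Delta}\sigma,$$
which proves (10).

We have $\sigma/2\le\beta\le\sigma$. Bounding relative entropy by the $\chi^2$-divergence, and using (8) and $\ln999>20/3$, we get
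$$R\le h(q)+\frac{(q-\beta)^2}{\beta(1-\beta)}-z\ln\frac{1-\beta}\beta\le h(q)+\frac{5\Delta}\sigma-\frac{20}3z.$$
By (9) and (10), $\frac{20}3z\ge2p-16\Delta/\sigma-17G$. Also $P\le h(p)-\delta+0.7p$. Hence
$$P+R\le\Psi-1.3p+21\Delta/\sigma+17G.$$
Together with (7), this gives
$$P+(1-\lambda)Q+\lambda R\le\Lambda-1.3\lambda p-(1-21\lambda/\sigma)\Delta-(1-18\lambda)G.$$
Both coefficients in parentheses are positive, and the claim follows. ∎

### 4.3 Changing the weights

**Definition 2.** A *weighting* assigns to each element two pairs of positive numbers, $\varphi_i=(\varphi_i(0),\varphi_i(1))$ and $\psi_i=(\psi_i(0),\psi_i(1))$. The *weight* of $(\mathcal A,\mathcal B)$ is
$$\Big(\sum_{A\in\mathcal A}\prod_i\varphi_i(A_i)\Big)\Big(\sum_{B\in\mathcal B}\prod_i\psi_i(B_i)\Big).$$
An element is *plain* if $\varphi_i=\psi_i=(1,x)$. It is *special* if, for some $0\le\alpha\le\beta$ with $\alpha+\beta=\sigma$,
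$$\varphi_i=(1-\alpha,\,(1+c)\sigma),\qquad\psi_i=(1-\beta,\,\sigma),\tag{11}$$
or if (11) holds with $\varphi_i$ and $\psi_i$ interchanged.

**Lemma 5.** *If every element is special, then every recovering pair has weight at most $1$.*

*Proof.* We may assume that both families are nonempty. Put the elements that satisfy (11) into $T$ and the others into $S$. Set $\alpha_i=1-\varphi_i(0)$ and $\beta_i=1-\psi_i(0)$. Choose $A$ and $B$ with probabilities proportional to their terms in the two sums, and now let $a_i=\mathbb P(i\in A)$ and $b_i=\mathbb P(i\in B)$.

Since $\Lambda_i$ is affine, Lemmas 3 and 4 give
$$H(A)+H(B)\le\sum_i\Lambda_i(a_i,b_i)+0.7\lambda\,\mathbb E|B_S|-1.3\lambda\,\mathbb E|A_T|.$$
This inequality no longer refers to the coupling. We can interchange the two families, and $S$ with $T$, and average the two inequalities. The result is
$$H(A)+H(B)\le\sum_i\Lambda_i(a_i,b_i)-c\,\big(\mathbb E|A_T|+\mathbb E|B_S|\big).$$
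By the choice of the distributions, the logarithm of the weight equals
$$H(A)+H(B)-\sum_i\Lambda_i(a_i,b_i)+\ln(1+c)\big(\mathbb E|A_T|+\mathbb E|B_S|\big).$$
This is at most zero. ∎

The last step refines the induction of [6, 7], in which an element is deleted. We may also keep the element and give it new weights.

*Proof of Theorem 2.* We prove by induction on $j$, for all ground sets at once, the following statement: if $j$ elements are plain and the rest are special, then every recovering pair has weight at most $(1+x)^j$. Lemma 5 is the case $j=0$.

Let $j\ge1$ and fix a plain element $i$. For $r,t\in\{0,1\}$, take the weight of the subpair given by $A_i=r$ and $B_i=t$, omitting the factors belonging to $i$. Let $N_{rt}$ be this weight divided by $(1+x)^{j-1}$. Then $N_{00}N_{11}=N_{10}N_{01}$, and we must show that
$$N_{00}+x(N_{10}+N_{01})+x^2N_{11}\le1+x.\tag{12}$$
The sets avoiding $i$ form a recovering pair on $[n]\setminus\{i\}$, so $N_{00}\le1$.

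By symmetry, assume $N_{10}\le N_{01}$. Put $s=N_{10}/(N_{10}+N_{01})$, or $s=0$ if both vanish. Make $i$ special by (11), with $\alpha=\sigma s$ and $\beta=\sigma(1-s)$. The induction hypothesis gives
$$(1-\alpha)(1-\beta)N_{00}+(1+c)\sigma(1-\beta)N_{10}+\sigma(1-\alpha)N_{01}+(1+c)\sigma^2N_{11}\le1.$$
Let $f=\sqrt{s(1-s)N_{00}}$ and $g=\sqrt{N_{11}}$. Then $fg=(1-s)N_{10}=sN_{01}$. Writing $c'=c(1-\sigma)$ and expanding, we obtain
$$(1-\sigma)N_{00}+\sigma(N_{10}+N_{01})+\sigma\big[\sigma(g-f)^2+c'fg\big]\le1.$$
Minimizing over $f$ shows that the bracket is at least $(c'-c'^2/(4\sigma))g^2$. This is at least $\kappa N_{11}$, where $\kappa=1.1\cdot10^{-5}$.

Multiply the inequality by $x/\sigma$, and add $1+x-x/\sigma>0$ times the inequality $N_{00}\le1$. This gives
$$N_{00}+x(N_{10}+N_{01})+x\kappa N_{11}\le1+x.$$
Since $x<\kappa$, inequality (12) follows, and it is strict if $N_{11}>0$.

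When every element is plain, we obtain (1). If equality holds, then $N_{11}=0$ for every choice of $i$, so no element is used by both families. The pair is then contained in a sandglass, and equality forces it to be the whole sandglass. ∎

*Proof of Corollary 1.* Take $x=k/(n-k)$ in (1). This gives
$$|\mathcal A||\mathcal B|\le x^{-k}(1+x)^n=e^{nh(k/n)}\le\sqrt{8k}\binom nk,$$
by the standard estimate $\binom nk\ge e^{nh(k/n)}/\sqrt{8k(1-k/n)}$ [3].

For the lower bound, take the $j$-subsets of $[s]$ and the $(k-j)$-subsets of $[n]\setminus[s]$. Since $\sum_{s=0}^n\binom sj\binom{n-s}{k-j}=\binom{n+1}{k+1}$, some $s$ gives size at least $\binom nk/(k+1)$. ∎

*Proof of Theorem 3.* Suppose that (1) holds for all recovering pairs at some $y$, and let $0<x<y$. Repeat the induction above with $\varphi_i=\psi_i=(1,y)$ in place of the special weights, and with the bound $(1+x)^j(1+y)^{n-j}$. After division by $(1+x)^{j-1}(1+y)^{n-j}$, the induction hypothesis gives
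$$N_{00}\le1,\qquad N_{00}+y(N_{10}+N_{01})+y^2N_{11}\le1+y.$$
Combining these with coefficients $1-x/y$ and $x/y$ yields (12).

So the positive numbers for which (1) always holds form an interval starting at zero. By Theorem 2 and Corollary 2, its right endpoint $x^*$ lies in $[10^{-5},1]$. By continuity, the interval contains $x^*$. ∎

## 5 Concluding remarks and open problems

Soltész [12] writes the size of a recovering pair as $e^{nh(u)}2^{utn}$, where $un$ is the average size of $A\cup B$. He asks whether $t$ can be positive, since a negative answer would imply Conjecture 1. It can. In his own example on six points, $\mathcal A$ and $\mathcal B$ consist of the complements of the edges in the two perfect matchings of a hexagon. There $u=8/9$ and the size is $9$, while $e^{6h(8/9)}=9^6/2^{16}<9$.

We have not optimized the numerical constants. The logarithm in Theorem 1 enters through (2): a few unerased elements can carry much information when the ground set is large, as happens in Definition 1.

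**Question 1.** Is there an absolute constant $\varepsilon_0>0$ such that every recovering pair with $\varepsilon\le\varepsilon_0$ has size at most $2^n$?

Theorem 3 offers a second measure of progress on Conjecture 1, besides lowering the base of the exponential. Every increase in the lower bound on $x^*$ gives an exact inequality and widens the range of Corollary 1. Our proof needs $\ln(1/\sigma)$ to be large, so values near $1$ will require a further idea.

**Question 2.** Is $x^*\ge1/2$?
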